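\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[includefoot,margin=3cm,a4paper]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\AV}[1]{\overline{AV}(#1)}
\newcommand{\opt}{\mathrm{opt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Overpaying for Popular Candidates:\\
A Short Proof of the Optimal Utilitarian Guarantee for Proportional
Multiwinner Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A committee that represents voters proportionally may collect far fewer
approvals than the $k$ most popular candidates do. Brill and Peters showed
that the \textit{Greedy Justified Candidate Rule}, completed with Approval
Voting, always retains a $\frac{2}{\sqrt{k}}-\frac{1}{k}$ fraction of the
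optimal utilitarian welfare. We give a simpler, self-contained proof of this
theorem. Letting voters overpay for the first few winners yields one
inequality on the number of later winners, and the guarantee follows by
swapping these into an optimal committee. We also give a direct proof, with
the asymptotically best constant, of their guarantee for arbitrary affordable
committees satisfying EJR+.
\end{abstract}

\section{Introduction}

In an approval-based multiwinner election, $n$ voters mark the candidates
they like, and $k$ seats are filled on the basis of these ballots. Giving the
seats to the most approved candidates maximizes \textit{utilitarian welfare},
but can leave large minorities with nothing. Proportionality axioms such as
\textit{justified representation (JR)} \citep{ABC17} and the much stronger
\textit{EJR+} \citep{BP23} exclude such outcomes, at some cost in welfare.

\citet{LS20} showed that proportional rules cannot guarantee more than a
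$2/\lfloor\sqrt{k}\rfloor-1/k$ fraction of the optimal welfare.
\citet{EFI22} matched this bound asymptotically for JR and asked whether it
can be met for every $k$. \citet{BP24} settled the question by proving that
the \textit{Greedy Justified Candidate Rule (GJCR)}, which satisfies EJR+,
guarantees a $\frac{2}{\sqrt{k}}-\frac{1}{k}$ fraction when its vacant seats
are filled by \textit{Approval Voting (AV)}.

Their proof examines the most popular candidate missing from the completed
committee, who has, say, $\alpha\frac{n}{k}$ approvals. After treating
$\alpha<1$ separately, they show that $\lceil\alpha\rceil$ committee members
are at least as popular. A voter who blocks the missing candidate accounts for
$\lfloor\alpha\rfloor$ of these members. To find the last one, they
distinguish cases according to whether $\alpha$ is an integer and how many
candidates were elected on behalf of this voter. In the remaining case, they
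invoke the payment system of \citet{BP23} to show that the voter has money
left, so that a seat is vacant.

\paragraph{Our Contribution}
We prove the same theorem, for all $k$ and all ways of breaking ties, without
the missing candidate, the blocking voter, or the case analysis. Let $h$ be
the largest integer such that $h$ candidates have at least $h\frac{n}{k}$
approvals each. GJCR begins by electing the $h$ most popular candidates. We
charge every approver of such a candidate a $\frac1h$ share of her budget,
\emph{even if this raises more than the price of a seat}. No budget is
exceeded, and summing the payments bounds the number of later winners
(Lemma~\ref{lem:count}). Swapping these winners into an optimal committee then
gives the guarantee (Theorem~\ref{thm:main}). The argument uses no earlier
result, not even the fact that GJCR elects at most $k$ candidates.

\citet{BP24} also prove a guarantee of $\frac{1}{4\sqrt{k}}-\frac{1}{2k}$ for
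the AV completion of any \textit{affordable} committee satisfying EJR+. In
Section~\ref{sec:other}, which is independent of the main proof, we obtain
$(1-o(1))\sqrt{2/k}$ for these committees directly from the definitions and
show that the constant $\sqrt2$ is tight. We do not revisit their results on
coverage or on other completion methods.

\paragraph{Related Work}
From \citet{BP24} we keep three ingredients: GJCR starts out like AV, each of
its winners has at least $\frac nk$ approvals, and the final step is the AM-GM
inequality. Our payments modify those with which \citet{BP23} bound the size
of the GJCR committee; there, each winner raises exactly one unit. For a
greedy rule satisfying JR, \citet[proof of Theorem~3.1]{EFI22} bound the
number of later winners using the support of the first one, which corresponds
to the case $h=1$ of our lemma. They also use that the $p$ most popular
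candidates carry at least a $\frac pk$ fraction of the optimal welfare. The
number $h$ is the index of \citet{Hir05}, applied to rescaled approval counts.

Subsequent work has treated other rules. \citet{BBP26} analyze the Method of
Equal Shares in participatory budgeting, with a bound that becomes
$\frac{2}{\sqrt k}-\frac2k$ for unit costs, and \citet{Bay26} proves the
latter bound for penalized variants of Proportional Approval Voting. For GJCR,
the only earlier proof we know of is the original one.

\section{Preliminaries}

An instance consists of a set $N$ of $n$ voters, a set $C$ of $m$ candidates,
an approval set $A_i\subseteq C$ for each $i\in N$, and a number of seats
$k\in[m]=\{1,\dots,m\}$. We write $N_c$ for the set of voters approving $c$. A
\emph{committee} is a set of at most $k$ candidates. It is convenient to
measure voters in seats: a group $G\subseteq N$ has \emph{weight}
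$w(G)=|G|\frac kn$, so that $w(N)=k$. The \emph{score} of a candidate is
$s(c)=w(N_c)$.

\paragraph{Proportionality Axioms}
A \emph{claim} against a set $W\subseteq C$ is a pair $(c,G)$ with $c\notin W$
and $G\subseteq N_c$ such that, for some $\ell\in[k]$,
\[
  w(G)\ge\ell
  \qquad\text{and}\qquad
  |A_i\cap W|<\ell \quad\text{for all } i\in G.
\]
If some $\ell$ works, then so does $\ell=\lfloor w(G)\rfloor$. A committee
satisfies \emph{EJR+} if there is no claim against it, and \emph{JR} if there
is no claim with $\ell=1$.

\paragraph{Rules}
\emph{AV} elects $k$ candidates of highest score. \emph{GJCR} proceeds in
rounds, starting with no winners. In each round, it takes a claim $(c,G)$
against the current set of winners with $|G|$ as large as possible and elects
$c$. It stops when no claim is left. Thus, every winner has score at least
$1$. Moreover, the size of the chosen group never increases from one round to
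the next, since a claim against a set is also a claim against its subsets.

\paragraph{Utilitarian Guarantees and Completion}
The \emph{utilitarian welfare} $\sum_{i\in N}|A_i\cap W|$ of a committee
equals $s(W)=\sum_{c\in W}s(c)$ up to the factor $\frac nk$, so we work with
$s(W)$. Let $\opt$ be its maximum over all committees. A committee $W$ has a
\emph{utilitarian guarantee} of $g$ if $s(W)\ge g\cdot\opt$, and a rule has
this guarantee if all of its possible outputs do. The \emph{AV completion}
$\AV{W}$ adds $k-|W|$ highest-scoring candidates from $C\setminus W$. It
therefore maximizes welfare among the size-$k$ committees containing $W$.

\begin{example}\label{ex:run}
Let $n=14$ and $k=7$. Five voters approve the same seven candidates, each of
score $2.5$. The other nine voters form three pairs and one triple, and each
of these four groups approves one candidate of its own. GJCR elects two of the
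seven popular candidates and then the four others. AV adds a third popular
candidate, which gives $\frac{24}{35}$ of the optimal welfare.
\end{example}

\section{The Utilitarian Guarantee of GJCR}\label{sec:main}

Fix an instance and a run of GJCR, and let $h\ge0$ be the largest integer such
that at least $h$ candidates have score at least $h$. We first bound the
length of the run.

\begin{lemma}\label{lem:count}
If $h\ge1$, the candidates can be numbered so that
$s(c_1)\ge\dots\ge s(c_m)$ and the run elects $c_1,\dots,c_h$, followed by at
most $k-s(c_h)$ further candidates.
\end{lemma}

\begin{proof}
While there are fewer than $h$ winners, a highest-scoring unelected candidate
$c$ has $s(c)\ge h$, so $(c,N_c)$ is a claim with $\ell=h$. No claim has a
larger group. Hence each of the first $h$ rounds elects a highest-scoring
unelected candidate, with all of its approvers as the group. These winners are
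$c_1,\dots,c_h$. By the choice of $h$, all other scores are below $h+1$.

Define the \emph{level} of a round with group $G$ as
$\ell=\min(h,\lfloor w(G)\rfloor)$. This is $h$ in the first $h$ rounds and
$\lfloor w(G)\rfloor$ afterwards, so every voter in $G$ approves fewer than
$\ell$ earlier winners. Levels never increase, because group sizes do not.

In each round, let every voter in $G$ pay $\frac1\ell\cdot\frac kn$. A voter
whose last payment is at level $\ell$ pays at most $\ell$ times, and at most
$\frac1\ell\cdot\frac kn$ each time. Thus, the $n$ voters pay at most $k$ in
total. On the other hand, a round raises $w(G)/\ell$. So the first $h$ rounds
together raise at least $s(c_h)$, and every later round raises at least $1$.
\end{proof}

The guarantee now follows by an exchange.

\begin{theorem}[\citealp{BP24}]\label{thm:main}
Every output $W$ of GJCR satisfies $|W|\le k$ and
\[
  s\bigl(\AV{W}\bigr)
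  \;\ge\;\min_{p\in[k]}\Bigl(\frac pk+\frac1p-\frac1k\Bigr)\cdot\opt
  \;\ge\;\Bigl(\frac{2}{\sqrt k}-\frac1k\Bigr)\cdot\opt .
\]
\end{theorem}

\begin{proof}
The second inequality is AM-GM. If $h=0$, then $W$ is empty and its completion
is optimal. Otherwise, let $L=W\setminus\{c_1,\dots,c_h\}$ and $p=k-|L|$.
Lemma~\ref{lem:count} gives
\[
  h\le s(c_h)\le p .
\]
Hence $L\cup\{c_1,\dots,c_p\}$ contains $W$ and has at most $k$ members. Fill
it up to size $k$ with members of the optimal committee $\{c_1,\dots,c_k\}$.

The result arises from the optimal committee by replacing some of
$c_{p+1},\dots,c_k$, whose scores are at most $s(c_h)\le p$, by members of
$L$, whose scores are at least $1$. Each replacement loses at most a
$1-\frac1p$ fraction of the replaced score. Being the $k-p$ lowest-scoring
members of the optimal committee, $c_{p+1},\dots,c_k$ account for at most a
$1-\frac pk$ fraction of $\opt$. Since $\AV{W}$ is a best size-$k$ committee
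containing $W$,
\[
  \frac{s\bigl(\AV{W}\bigr)}{\opt}
  \;\ge\;1-\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac pk\Bigr)
  \;=\;\frac pk+\frac1p-\frac1k . \qedhere
\]
\end{proof}

Example~\ref{ex:run}, where $h=2$, shows why we let voters overpay. Counting
one unit per winner would allow two popular candidates followed by five of
score $1$, for a fraction of only $\frac{20}{35}<\frac{2}{\sqrt7}-\frac17$.
With our payments, the first two rounds raise $2.5$, so at most four rounds
follow and a third popular candidate gets a seat.

The minimum over integers $p$ in Theorem~\ref{thm:main} is not stated by
\citet{BP24}, although it can also be read off their estimates. The
construction of \citet{LS20}, with the size of the large group left as a
parameter, shows that this minimum is best possible for every $k$, even under
JR.

\begin{example}\label{ex:tight}
Let $n=k$ and $p\in[k]$. Voters $1,\dots,p$ approve the same $k$ candidates,
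and each other voter approves one private candidate. Then $\opt=pk$. A
committee satisfying JR contains all $k-p$ private candidates, so its welfare
is at most $p^2+k-p=\bigl(\frac pk+\frac1p-\frac1k\bigr)\cdot\opt$.
\end{example}

\section{Other Affordable Committees}\label{sec:other}

Following \citet{BP24}, we call a committee \emph{affordable} if the voters,
each spending at most $\frac kn$ and only on candidates she approves, can pay
one unit for every member. Their guarantee for affordable EJR+ committees
combines two welfare lemmas, a bound on average utilities from \citet{BP23},
and case distinctions on the size of the committee and the highest unelected
score. Counting voters by their utility gives a better bound in one step.

\begin{theorem}\label{thm:ejr}
Let $r=\sqrt{2k}-\frac12$. The AV completion of any affordable EJR+ committee
has a utilitarian guarantee of $\frac{r}{k+r}=(1-o(1))\sqrt{2/k}$.
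\end{theorem}

\begin{proof}
Let $W$ be such a committee, and assume that $X=\AV{W}$ is not optimal. Let
$c$ be a highest-scoring candidate outside $X$ and write $s(c)=1+\beta$.
Members of $W$ have score at least $1$ by affordability, and members of
$X\setminus W$ have score at least $s(c)$. As $X$ is not optimal, $\beta>0$.
Thus, all members of $X$ have score at least $1$, and $\opt\le s(X)+k\beta$.

Let $V_\ell$ be the set of voters approving at least $\ell$ members of $W$, so
that $s(W)=\sum_{\ell\in[k]}w(V_\ell)$. The voters in $V_1$ pay for all of
$W$, so $w(V_1)\ge|W|$. For $\ell\in[k]$, EJR+ gives
$w(N_c\setminus V_\ell)<\ell$ and hence $w(V_\ell)>1+\beta-\ell$. With
$t=\lfloor\beta\rfloor\le k-1$, we obtain
\begin{align*}
  s(X)&\ge|X\setminus W|+|W|+\sum_{\ell=2}^{t+1}(1+\beta-\ell)\\
      &=k+\frac{\beta(\beta-1)}{2}+\frac{(\beta-t)(t+1-\beta)}{2}
       \;\ge\;k+\frac{\beta^2}{2}-\frac{\beta}{2}\;\ge\;r\beta,
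\end{align*}
where the last step is AM-GM. Therefore,
$\opt\le\bigl(1+\frac kr\bigr)s(X)$.
\end{proof}

Since $\frac{\sqrt k}{2}\le r\le k$, this guarantee is at least
$\frac{1}{4\sqrt k}$ for every $k$, so it implies the earlier one. Its leading
constant cannot be improved.

\begin{example}\label{ex:stairs}
Let $k\ge2$ and $p=\lceil\sqrt{2k}\rceil$. Add candidates $d_1,\dots,d_p$ to
Example~\ref{ex:tight}, where $d_j$ is approved by voters $j,\dots,p$. Let $W$
consist of these and the $k-p$ private candidates, so that $|W|=k$. This
committee is affordable: voter $j\le p$ pays for $d_j$, and each other voter
pays for her private candidate. It satisfies EJR+, because only voters
$1,\dots,p$ approve unelected candidates, and any $\ell$ of them include one
who approves at least $\ell$ members of $W$. Finally,
$s(W)/\opt=\frac1p+\frac{p-1}{2k}\le\sqrt{2/k}$.
\end{example}

In particular, for $k\ge3$ the bound of Theorem~\ref{thm:main} does not follow
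from affordability and EJR+ alone.

\section{Conclusion and Future Work}

The utilitarian guarantee of GJCR rests on one inequality: after the $h$ most
popular candidates, the rule elects at most $k-s(c_h)$ others. This inequality
also shows that the rule never exceeds $k$ seats, so feasibility and welfare
need no separate arguments. A natural next step is to look for an analogue in
participatory budgeting, where projects have different costs, and to see
whether it shortens the analysis of \citet{BBP26}. We also leave open the
lower-order gap between Theorem~\ref{thm:ejr} and Example~\ref{ex:stairs}.

\begin{thebibliography}{9}

\bibitem[Aziz et~al.(2017)]{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Baychkov(2026)]{Bay26}
A.~Baychkov.
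Beyond the limits of welfarism: An affordable Proportional Approval Voting
rule. arXiv:2611.33521, 2026.

\bibitem[Baychkov et~al.(2026)]{BBP26}
A.~Baychkov, M.~Brill, and J.~Peters.
Utilitarian guarantees for the Method of Equal Shares.
In \emph{Proceedings of AAAI}, 2026. arXiv:2511.20929.

\bibitem[Brill and Peters(2023)]{BP23}
M.~Brill and J.~Peters.
Robust and verifiable proportionality axioms for multiwinner voting.
In \emph{Proceedings of ACM EC}, 2023. arXiv:2302.01989.

\bibitem[Brill and Peters(2024)]{BP24}
M.~Brill and J.~Peters.
Completing priceable committees: Utilitarian and representation guarantees for
proportional multiwinner voting.
In \emph{Proceedings of AAAI}, 2024. arXiv:2312.08187.

\bibitem[Elkind et~al.(2022)]{EFI22}
E.~Elkind, P.~Faliszewski, A.~Igarashi, P.~Manurangsi, U.~Schmidt-Kraepelin,
and W.~Suksompong.
The price of justified representation.
In \emph{Proceedings of AAAI}, 2022. arXiv:2112.05994.

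\bibitem[Hirsch(2005)]{Hir05}
J.~E. Hirsch.
An index to quantify an individual's scientific research output.
\emph{Proceedings of the National Academy of Sciences},
102(46):16569--16572, 2005.

\bibitem[Lackner and Skowron(2020)]{LS20}
M.~Lackner and P.~Skowron.
Utilitarian welfare and representation guarantees of approval-based
multiwinner rules.
\emph{Artificial Intelligence}, 288:103366, 2020. arXiv:1801.01527.

\end{thebibliography}

\end{document}
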